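\documentclass{amsart}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem*{theoremIntro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A converse to Iarrobino's dimension count]{A converse to Iarrobino's dimension count\\ for very compressed algebras in three variables}
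\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iarrobino proved that $\Hilb^d\A^3$ is reducible for large $d$ by observing that the ideals lying between two consecutive powers of a maximal ideal can have too many moduli to be smoothable. We prove the converse for every $d\geqslant 348$: whenever his count does not exclude it, all these ideals are smoothable. This happens exactly when $-(k+4)\leqslant d-\binom{k+2}{3}\leqslant k+2$ for some $k$. The converse was known for $d\leqslant 95$ from a machine computation of Douvropoulos, Jelisiejew, N{\o}dland and Teitler, and it now holds for all lengths with at most ten exceptions. As an application, we determine which general compressed level algebras of large socle degree in three variables are smoothable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A finite subscheme of $\A^n$ is \emph{smoothable} if it is a flat limit of sets of distinct points. The smoothable subschemes of length $d$ form an irreducible component of dimension $nd$ of the Hilbert scheme $\Hilb^d\A^n$, and a basic problem is to decide which subschemes belong to it.

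For $n\leqslant 2$ all of them do \cite{Fogarty}. For $n\geqslant 4$ other components appear from length $8$ on, and the first of them is detected by a tangent space computation \cite{IE,CEVV}. The case $n=3$ is the least understood. The scheme $\Hilb^d\A^3$ is irreducible for $d\leqslant 11$ \cite{DJNT} and reducible for $d\geqslant 78$ \cite{Iar84}. Unusual tangent spaces need not signal a new component: Giovenzana, Giovenzana, Graffeo and Lella showed that their counterexamples of length $12$ to the parity conjecture split into smaller fat points, and so are smoothable \cite{GGGL}. As \v{S}ivic recalls in \cite{Sivic}, reducibility in three variables has only been obtained by exhibiting families of fat points of dimension at least $3d$. Many such families are constructed in \cite{GGGL2,Sivic}. It is therefore important to know how accurate this dimension count is.

The first families to which it was applied are those of \emph{very compressed} ideals \cite{Iar72}, that is, ideals $I\subset\C[x,y,z]$ with $\m^{k+1}\subset I\subset \m^k$, where $\m=(x,y,z)$. Put
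\[
a=\dim I/\m^{k+1},\qquad s=\dim \m^k/I,\qquad d=\binom{k+2}{3}+s .
\]
These ideals have colength $d$ and form a Grassmannian $H_{k,s}$ of dimension $sa$. Their translates depend on $sa+3$ parameters. So, for $d\geqslant2$, the general one is not smoothable if $sa+3\geqslant 3d$.

\begin{question}\label{question}
Suppose that $sa+3<3d$. Is every ideal in $H_{k,s}$ smoothable?
\end{question}

The corresponding statement in four variables is false: a general algebra with Hilbert function $(1,4,3)$ is not smoothable, although its family has dimension $25<32$ \cite{IE}. In three variables, Douvropoulos, Jelisiejew, N{\o}dland and Teitler obtained a positive answer for $d\leqslant 95$, by a computer calculation for each length \cite{DJNT}. We treat all socle degrees $k$ at once.

\begin{theoremIntro}[Corollaries \ref{cor:main} and \ref{cor:all}]
If $s\leqslant k+2$ or $a\leqslant k+5$, then every ideal in $H_{k,s}$ is smoothable, and a general one is the ideal of leading forms of $d$ distinct points. If $k\geqslant 12$ and neither inequality holds, then a general ideal in $H_{k,s}$ is not smoothable.

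Question \ref{question} has a positive answer for every $d$ outside the set
\[
\mathcal E=\{106,\ 107,\ 131,\ 151,\ 177,\ 205,\ 233,\ 270,\ 300,\ 347\}.
\]
\end{theoremIntro}

The non-smoothability assertion is Iarrobino's count; the new part is the existence of the smoothings. There is little room for them. When $s=k+2$ or $a=k+5$, the translates of $H_{k,s}$ have codimension only $4k+5$ in the smoothable component, whose dimension is about $k^3/2$.

The two inequalities require different constructions. For small $s$ we start from the triple points of $k+2$ planes and add one point on each of $s$ planes. For small $a$ we show that a general ideal of $H_{k,s}$ splits into a very compressed ideal of socle degree $k-1$ and $\binom{k+2}{2}-1$ reduced points. After a degeneration, this comes down to a linear system on a graph with $k$ vertices and $3k-4$ edges.

The theorem also decides the smoothability of the compressed level algebras of \cite{Iar84} in large socle degree. The algebra apolar to $\tau$ general polynomials of degree $k\gg0$ in three variables is smoothable if and only if $\tau=1$ or $\tau\geqslant\binom{k+2}{2}-k-5$ (Theorem \ref{thm:level}).

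\subsection*{Plan of the paper}
Section \ref{sec:prelim} reduces smoothability to the dominance of a map to the Grassmannian. Section \ref{sec:main} contains the two constructions and the main theorem, and Section \ref{sec:level} treats level algebras. The linear systems arising from the constructions are solved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Let $R=\C[x,y,z]$. We write $R_k$ for the space of forms of degree $k$ and $R_{\leqslant k}$ for the space of polynomials of degree at most $k$. Throughout the paper $k\geqslant 1$ and
\[
r_k=\binom{k+2}{2},\qquad 0\leqslant s\leqslant r_k,\qquad a=r_k-s,\qquad d=\binom{k+2}{3}+s=\binom{k+3}{3}-a .
\]

\begin{definition}
The \emph{very compressed locus} $H_{k,s}\subset\Hilb^d\A^3$ consists of the ideals $(W)+\m^{k+1}$, where $W\subset R_k$ is a subspace of dimension $a$. We identify it with $\Gr(a,R_k)$.
\end{definition}

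The locus $H_{k,s}$ is irreducible and smoothability is a closed condition. Hence its general member is smoothable if and only if all its members are.

\begin{lemma}[\cite{Iar72}]\label{lem:count}
Let $d\geqslant2$ and let $Y\subset \Hilb^d\A^3$ be an irreducible family of schemes supported at the origin. If $\dim Y\geqslant 3d-3$, then a general member of $Y$ is not smoothable. For $Y=H_{k,s}$ this inequality reads
\begin{equation}\label{eq:count}
s(a-3)\geqslant kr_k-3 .
\end{equation}
\end{lemma}

\begin{proof}
The translates of the members of $Y$ form a family of non-reduced schemes of dimension at least $3d$, whereas the non-reduced smoothable schemes form a family of dimension at most $3d-1$. For the last assertion use $3d=kr_k+3s$.
\end{proof}

Let $U\subset\Hilb^d\A^3$ be the open set of schemes $Z$ for which $R_{\leqslant k-1}\to\mathcal O_Z$ is injective and $R_{\leqslant k}\to\mathcal O_Z$ is surjective. Let $U^\circ\subset U$ be the locus of reduced schemes. For $Z\in U$ the space
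\[
V(Z)=I_Z\cap R_{\leqslant k}
\]
has dimension $a$, and it projects isomorphically onto a subspace $\pi(Z)\subset R_k$. This defines a morphism
\[
\pi\colon U\longrightarrow H_{k,s},
\]
which is the identity on $H_{k,s}\subset U$. The use of $\pi$ in smoothability questions comes from \cite{EV}, in socle degree two, and from \cite[Section 5]{DJNT}.

\begin{lemma}\label{lem:retraction}
If $Z\in U$ is smoothable, then so is $\pi(Z)$. All members of $H_{k,s}$ are smoothable if and only if $\pi|_{U^\circ}$ is dominant. In that case a general member is the ideal of leading forms of $d$ distinct points.
\end{lemma}

\begin{proof}
The ideal of leading (top degree) forms of $I_Z$ has colength $d$ and contains both $\pi(Z)$ and $\m^{k+1}$. So it is the ideal corresponding to $\pi(Z)$. It is also the flat limit of the dilates $\epsilon Z$ as $\epsilon\to0$. This proves the first assertion and the sufficiency of dominance. Conversely, if $H_{k,s}$ lies in the closure of $U^\circ$, then $H_{k,s}=\pi(H_{k,s})$ lies in the closure of $\pi(U^\circ)$. The last assertion follows because $\pi(U^\circ)$ is constructible.
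\end{proof}

For $Z\in U^\circ$ consider the $s$-dimensional space
\[
\Omega(Z)=\Big\{c\in\C^Z \ \Big|\ \sum_{p\in Z}c_p\,h(p)=0\ \text{ for all } h\in R_{\leqslant k-1}\Big\}
\]
and the linear map
\[
\mu_Z\colon V(Z)\otimes\Omega(Z)\longrightarrow\bigoplus_{p\in Z}T_p^*\A^3,\qquad f\otimes c\longmapsto (c_p\,\dd_pf)_{p\in Z}.
\]

\begin{lemma}\label{lem:differential}
If $\mu_Z$ is injective for some $Z\in U^\circ$, then $\pi|_{U^\circ}$ is dominant.
\end{lemma}

\begin{proof}
Put $W=\pi(Z)$. The pairing $(c,f)\mapsto\sum c_pf(p)$ identifies $\Omega(Z)$ with $(R_k/W)^*$. Thus $V(Z)\otimes\Omega(Z)$ is dual to the tangent space $\Hom(W,R_k/W)$ of the Grassmannian. If the points $p$ move with velocities $\dot p$, then $f\in V(Z)$ moves with a velocity $\dot f\in R_{\leqslant k}$ satisfying $\dot f(p)=-\dd_pf(\dot p)$. Since $c$ annihilates $R_{\leqslant k-1}$, its pairing with the degree $k$ part of $\dot f$ is $-\sum c_p\,\dd_pf(\dot p)$. So $-\mu_Z$ is the transpose of the differential of $\pi$ at the smooth point $Z$.
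\end{proof}

The following result starts our induction.

\begin{theorem}[{\cite[Proposition 1.2 and Section 5]{DJNT}}]\label{thm:DJNT}
Every very compressed ideal of $R$ of colength at most $95$ is smoothable.
\end{theorem}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:socle}
If $s\leqslant k+2$, then every ideal in $H_{k,s}$ is smoothable.
\end{theorem}

\begin{proof}
Put $n=k+2$. Choose affine planes $\Pi_i=\{L_i=0\}$, for $1\leqslant i\leqslant n$, such that any three meet in exactly one point and no four meet. For $T\subset\{1,\dots,n\}$ set
\[
\lambda_T=\prod_{j\notin T}L_j ,
\]
and for $|T|=3$ let $p_T$ be the common point of the planes indexed by $T$. The set $\Sigma$ of the points $p_T$ is the interpolation lattice of Chung and Yao \cite{CY}. For triples $T,T'$ we have $\lambda_T(p_{T'})\neq0$ exactly when $T=T'$. So the $\binom n3$ polynomials $\lambda_T$ with $|T|=3$ form a basis of $R_{\leqslant k-1}$, and $R_{\leqslant k-1}\to\C^\Sigma$ is bijective.

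The $\binom n2=r_k$ polynomials $\lambda_{ij}$ vanish on $\Sigma$. They are independent, because $\lambda_{ij}$ is the only one of them that does not vanish on the line $\Pi_i\cap\Pi_j$. Hence they form a basis of $I_\Sigma\cap R_{\leqslant k}$.

Now choose a general point $q_i\in\Pi_i$ for every $i$, and let
\[
Z=\Sigma\cup\{q_1,\dots,q_s\}.
\]
In Appendix \ref{app:socle} we show that $Z\in U^\circ$ and that $\mu_Z$ is injective. The theorem then follows from Lemmas \ref{lem:retraction} and \ref{lem:differential}.
\end{proof}

\begin{theorem}\label{thm:split}
Let $k\geqslant6$ and $1\leqslant a\leqslant k+5$. A general ideal in $H_{k,s}$ equals $\pi(Z_0\sqcup Q)$, where $Z_0$ is defined by $(W_0)+\m^k$ for some $W_0\in\Gr(a-1,R_{k-1})$, and $Q$ consists of $r_k-1$ distinct points.
\end{theorem}

\begin{proof}
Setting $x=1$ identifies $R_j$ with the space $P_j$ of polynomials of degree at most $j$ on $\A^2$. Let $\mathcal T$ be the variety of triples $(D,t,W_0)$, where
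\begin{itemize}
\item $D$ is an ordered set of $r_k-1$ points of $\A^2$ such that $P_{k-1}\to\C^D$ is injective and $P_k\to\C^D$ is surjective;
\item $t=(t_p)\in\C^D$;
\item $W_0\in\Gr(a-1,P_{k-1})$.
\end{itemize}
It is smooth and irreducible. Given such a triple, let $g\in P_k$ span the kernel of $P_k\to\C^D$. Choose a linear map $P_{k-1}\to P_k$, $h\mapsto\widehat h$, with $\widehat h(p)=t_p\,h(p)$ for all $p\in D$, and put
\[
\partial_ph=t_p\,\dd_ph-\dd_p\widehat h\ \in T^*_p\A^2 .
\]
The annihilator of $P_{k-1}$ in $\C^D$ has dimension $r_k-1-r_{k-1}=k$. Let $c^1,\dots,c^k$ be a basis of it.

Let $\mathcal T^\circ\subset\mathcal T$ be the open set where all $t_p$ are nonzero. To a triple in $\mathcal T^\circ$ we attach
\[
Q=\{t_p^{-1}(1,p)\mid p\in D\}\subset\A^3\smallsetminus\{0\},\qquad Z=Z_0\sqcup Q .
\]
The length of $Z$ is $\binom{k+2}3-(a-1)+(r_k-1)=d$. The elements of $I_Z\cap R_{\leqslant k}$ are the differences $f-h$ with $f\in R_k$, $h\in W_0$ and $f(p)=t_ph(p)$ for all $p\in D$. They form a space of dimension $a$, and $f=0$ forces $h=0$. Therefore $Z\in U$ and
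\[
\pi(Z)=W:=\langle g\rangle\oplus\{\widehat h\mid h\in W_0\}.
\]
We must show that the resulting morphism $\mathcal T^\circ\to H_{k,s}$ is dominant.

We compute its differential. The elements of $(P_k/W)^*$ are the functionals $f\mapsto\sum_p c_pf(p)/t_p$, where $c\in\C^D$ annihilates $W_0$. Differentiating $f(p)=t_ph(p)$ gives
\[
\dot f(p)=t_p\,\dot h(p)+\dot t_p\,h(p)+(t_p\,\dd_ph-\dd_pf)(\dot p).
\]
Suppose that $\Theta\in W\otimes(P_k/W)^*$ annihilates the image of the differential. Since $h\mapsto\dot h$ is an arbitrary linear map $W_0\to P_{k-1}$, we must have
\[
\Theta=\sum_{i=1}^k\widehat h_i\otimes c^i+g\otimes c,\qquad h_1,\dots,h_k\in W_0,\quad c\in\C^D .
\]
The variations $\dot t_p$ and $\dot p$, together with the condition on $c$, then give
\begin{align}
\sum_i c^i_p\,h_i(p)&=0 &&(p\in D),\label{eq:sys1}\\
\sum_i c^i_p\,\partial_ph_i&=c_p\,\dd_pg &&(p\in D),\label{eq:sys2}\\
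\sum_{p}c_p\,h(p)&=0 &&(h\in W_0).\label{eq:sys3}
\end{align}

This linear system in $(h_1,\dots,h_k,c)\in W_0^k\times\C^D$ makes sense on all of $\mathcal T$. Whether it has a nonzero solution does not depend on the choices of $g$, $\widehat h$ and $c^i$: for instance, changing $\widehat h$ by multiples of $g$ adds to $c$ a combination of the $c^i$. These choices can be made regularly near any point of $\mathcal T$. So the triples for which the system has only the zero solution form an open subset of $\mathcal T$. In Appendix \ref{app:split} we show that this subset is nonempty. It therefore meets $\mathcal T^\circ$, and the differential is surjective at any point of the intersection.
\end{proof}

\begin{corollary}\label{cor:main}
If $s\leqslant k+2$ or $a\leqslant k+5$, then every ideal in $H_{k,s}$ is smoothable, and a general one is the ideal of leading forms of $d$ distinct points. If $k\geqslant12$ and neither inequality holds, then a general ideal in $H_{k,s}$ is not smoothable.
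\end{corollary}

\begin{proof}
The case $s\leqslant k+2$ is Theorem \ref{thm:socle}. It also covers $a=0$, because $H_{k,r_k}=H_{k+1,0}$. For $1\leqslant a\leqslant k+5$ we use induction on $k$. If $k\leqslant5$, then $d\leqslant56$ and Theorem \ref{thm:DJNT} applies. If $k\geqslant6$, the scheme $Z_0$ in Theorem \ref{thm:split} is smoothable by induction, since $a-1\leqslant(k-1)+5$. Hence $Z_0\sqcup Q$ is smoothable, and Lemma \ref{lem:retraction} gives the first assertion.

Suppose that neither inequality holds. Then $s$ and $a-3$ are both at least $k+3$, and their sum is $r_k-3$. Thus
\begin{equation}\label{eq:threshold}
s(a-3)\geqslant(k+3)(r_k-k-6)=kr_k-4+\frac{(k-11)(k+2)}2 .
\end{equation}
For $k\geqslant12$ this implies \eqref{eq:count}.
\end{proof}

\begin{corollary}\label{cor:all}
Let $d\geqslant2$ and $d\notin\mathcal E$. Every ideal in $H_{k,s}$ is smoothable if and only if $sa+3<3d$. In particular, for $d\geqslant348$, all very compressed ideals of colength $d$ are smoothable if and only if
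\[
-(k+4)\leqslant d-\binom{k+2}{3}\leqslant k+2\qquad\text{for some }k.
\]
\end{corollary}

\begin{proof}
The inequality $sa+3<3d$ is necessary by Lemma \ref{lem:count}. Assume that it holds, and put $j=\min(s,a-3)$, so that
\[
j(r_k-3-j)\leqslant kr_k-4 .
\]
By Corollary \ref{cor:main} and Theorem \ref{thm:DJNT} we may assume $j\geqslant k+3$ and $d\geqslant96$. The bound on $d$ gives $k\geqslant7$, and \eqref{eq:threshold} gives $k\leqslant11$. The remaining solutions are
\[
(k,j)=(7,10),\ (7,11),\ (8,11),\ (9,12),\ (10,13),\ (11,14).
\]
Taking $s=j$ gives $d=94,95,131,177,233,300$, and taking $a=j+3$ gives $d=107,106,151,205,270,347$. Those at least $96$ make up $\mathcal E$. So for $d\geqslant 348$ the criterion is $j\leqslant k+2$. The last assertion expresses this in terms of $d$, combining $s\leqslant k+2$ in degree $k$ with $a\leqslant k+4$ in degree $k-1$.
\end{proof}

\begin{remark}
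The result of \cite{DJNT} is stated there as an equivalence with $d\leqslant95$. It should be read as saying that $96$ is the first length at which a very compressed ideal fails to be smoothable. By Corollary \ref{cor:main}, smoothability returns for $108\leqslant d\leqslant130$, and again on an interval around every later tetrahedral number.
\end{remark}

\subsection{Comments}
Theorems \ref{thm:socle} and \ref{thm:split} are proved without a computer. Machine computation enters the corollaries only through Theorem \ref{thm:DJNT}.

The ten lengths in $\mathcal E$ are cases that we leave open, not known exceptions. For each of them, a single $Z$ with $\mu_Z$ injective would give a positive answer. We have not carried out these rank computations.

Our results concern specific families. They do not settle the irreducibility of $\Hilb^d\A^3$ for $12\leqslant d\leqslant77$, and they do not decide whether $\Hilb^d\A^3$ can have a component of dimension less than $3d$.

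\section{Description of the smoothable compressed level algebras}\label{sec:level}

Let $R$ act on $\C[X,Y,Z]$ by differentiation. For $1\leqslant\tau\leqslant r_k$, take general polynomials $F_1,\dots,F_\tau$ of degree $k$, not required to be homogeneous. The local algebra $R/\Ann(F_1,\dots,F_\tau)$ is the general \emph{compressed level algebra} of socle degree $k$ and type $\tau$ \cite{Iar84}.

\begin{theorem}\label{thm:level}
For all sufficiently large $k$, the general compressed level algebra of socle degree $k$ and type $\tau$ is smoothable if and only if $\tau=1$ or $\tau\geqslant r_k-k-5$.
\end{theorem}

\begin{proof}
Let $M$ be the $R$-module generated by the $F_i$. In this proof $d=\dim M$ denotes the length of the algebra. If $\tau=1$, the algebra is Gorenstein of embedding dimension at most three, and all such algebras are smoothable \cite[Corollary 2.6]{CN}.

Suppose that $\tau\geqslant r_k-k-5$. The forms of degree $k$ annihilating the $F_i$ make up a general subspace $W\subset R_k$ of codimension $\tau$. The subspaces containing $R_1h$ for some nonzero $h\in R_{k-1}$ have codimension at least $3\tau-(r_{k-1}-1)>0$ in the Grassmannian, so $W$ is not among them. Equivalently, the first derivatives of the leading forms of the $F_i$ span all forms of degree $k-1$. It follows that $M$ contains every polynomial of degree less than $k$. Hence $\Ann M\in H_{k,\tau}$, and Corollary \ref{cor:main} applies.

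For the other values of $\tau$, put $N=\binom{k+3}3$. The tuples $(F_i)$ depend on $\tau N$ parameters, and those with a given annihilator lie in $M^\tau$. So the algebras form an irreducible family of dimension at least $\tau(N-d)$. By Lemma \ref{lem:count} it suffices to prove
\begin{equation}\label{eq:level}
(\tau+3)\,d\leqslant\tau N+3 .
\end{equation}
Separating the derivatives of order at least $k-m$ from those of lower order gives
\begin{equation}\label{eq:length}
d\leqslant\binom{m+3}3+\tau\binom{k-m+2}3\qquad(0\leqslant m\leqslant k-1).
\end{equation}
If $k+3\leqslant\tau\leqslant r_k-k-6$, take $m=k-1$. Then \eqref{eq:level} follows from \eqref{eq:threshold} with $s=\tau$.

If $2\leqslant\tau\leqslant k+2$, put $K=k+3$, $\theta=1/(1+\sqrt\tau)$ and $v=\lceil\theta K\rceil$. For large $k$ we may take $m=k+1-v$ in \eqref{eq:length}. Using $\tau\theta^2=(1-\theta)^2$ and $\tau\leqslant K$, we obtain
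\[
6d\leqslant(K-v)^3+\tau v^3\leqslant(1-\theta)^2K^3+7K^2,\qquad 6N\geqslant K^3-3K^2 .
\]
So \eqref{eq:level} holds provided that $K\big(\frac{\tau}{\tau+3}-(1-\theta)^2\big)\geqslant10$. This is true for large $k$, because
\[
\frac{\tau}{\tau+3}-(1-\theta)^2=\frac{2}{\sqrt\tau}\cdot\frac{\tau}{\tau+3}\cdot\frac{\sqrt\tau-1}{\sqrt\tau+1}\cdot\frac{\sqrt\tau}{\sqrt\tau+1}\geqslant\frac1{13\sqrt\tau}\geqslant\frac1{13\sqrt K}.\qedhere
\]
\end{proof}

\appendix
\section{The two linear systems}\label{app}

\subsection{Details of the proof of Theorem \ref{thm:socle}}\label{app:socle}

We keep the notation of that proof. Recall that $q_i\in\Pi_i$ has been chosen for all $i\leqslant n$, although only the first $s$ of these points belong to $Z$. For $i\neq j$ put
\[
u_{ij}=\frac1{L_j(q_i)},\qquad B_{ij}=\frac{u_{ji}}{u_{ij}}=\frac{L_j(q_i)}{L_i(q_j)},
\]
and let $B$ be the $n\times n$ matrix with these entries and zero diagonal.

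\begin{lemma}\label{lem:B}
For general $q_1,\dots,q_n$ we have $\det(\Id-B)\neq0$ and $\prod_jB_{j+1,j}\neq(-1)^n$, with indices taken modulo $n$.
\end{lemma}

\begin{proof}
Let each $q_j\in\Pi_j$ tend to a general point of $\Pi_j\cap\Pi_{j+1}$, with $L_{j+1}(q_j)=\epsilon\to0$. Since $n\geqslant3$, each $\epsilon B_{j+1,j}=L_j(q_{j+1})$ has a nonzero limit. All other entries of $B$ stay bounded. Hence $\epsilon^n\det(\Id-B)$ and $\epsilon^n\prod_jB_{j+1,j}$ have nonzero limits.
\end{proof}

\subsubsection*{The scheme $Z$ lies in $U^\circ$}
The map $R_{\leqslant k-1}\to\C^Z$ is injective because $Z\supset\Sigma$. For surjectivity in degree $k$ it is enough to show that $q_1,\dots,q_n$ impose independent conditions on the span of the $\lambda_{jl}$. Suppose that $\sum_ie_i\lambda_{jl}(q_i)/\lambda_i(q_i)=0$ for all $j\neq l$. This says that $e_ju_{jl}+e_lu_{lj}=0$. In particular $e_{j+1}=-B_{j+1,j}e_j$ for all $j$, so $e=0$ by Lemma \ref{lem:B}.

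\subsubsection*{The equations of the kernel}
By Lagrange interpolation on $\Sigma$, the space $\Omega(Z)$ has the following basis $c^1,\dots,c^s$. The vector $c^i$ has entry $1/\lambda_i(q_i)$ at $q_i$, entry $-u_{ij}u_{il}/\lambda_{ijl}(p_{ijl})$ at each point $p_{ijl}$ of $\Pi_i$, and entry $0$ elsewhere.

Let $\sum_{i\leqslant s}f_i\otimes c^i$ lie in the kernel of $\mu_Z$, and set $f_i=0$ for $s<i\leqslant n$. Write
\[
f_i=\sum_{\{j,l\}}\xi_i^{jl}\lambda_{jl},\qquad \eta_{ij}=\xi_i^{ij}u_{ij}.
\]
At $p_{ijl}$ the only basis polynomials with nonzero differential are $\lambda_{ij},\lambda_{il},\lambda_{jl}$. Their differentials are $\dd L_l,\dd L_j,\dd L_i$, multiplied by $\lambda_{ijl}(p_{ijl})$. So the component of $\mu_Z$ at this point gives
\begin{equation}\label{eq:star}
\xi_l^{ij}u_{li}u_{lj}=-\eta_{ij}u_{il}-\eta_{ji}u_{jl}\qquad(i,j,l\text{ distinct}).
\end{equation}

For $i\leqslant s$, the component of $\mu_Z$ at $q_i$ shows that $\dd_{q_i}f_i=0$. Hence, for every $i\leqslant n$, the function
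\[
\frac{f_i}{\lambda_i}=\sum_{j\neq i}\frac{\xi_i^{ij}}{L_j}+L_i\sum_{\{j,l\}\not\ni i}\frac{\xi_i^{jl}}{L_jL_l}
\]
vanishes at $q_i$ together with its differential. This gives
\begin{equation}\label{eq:singular}
\sum_{j\neq i}\eta_{ij}=0,\qquad \sum_{j\neq i}\eta_{ij}u_{ij}L_j=\nu_iL_i,\qquad\text{where }\ \nu_i=\sum_{\{j,l\}\not\ni i}\xi_i^{jl}u_{ij}u_{il}.
\end{equation}
Indeed, the two sides of the second identity are affine functions with the same differential, and both vanish at $q_i$. By \eqref{eq:star} and the first identity,
\begin{equation}\label{eq:nu}
\nu_i=-\sum_{j\neq i}u_{ji}\sum_{l\neq i,j}\eta_{jl}=\sum_{j\neq i}u_{ji}\eta_{ji}.
\end{equation}

\subsubsection*{Solution}
Fix $i\leqslant s$, and define $w\in\C^n$ by $w_i=\nu_i$ and $w_j=\eta_{ji}u_{ij}$ for $j\neq i$. Equation \eqref{eq:nu} says that $w_i=(Bw)_i$.

For $l\neq i$ we have $f_l(q_i)=0$, that is, $\sum_{j\neq i}\xi_l^{ij}u_{ij}=0$. Multiply by $u_{li}$ and substitute \eqref{eq:star} in the terms with $j\neq l$. The result is
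\[
\eta_{li}u_{il}=u_{il}\sum_{j\neq i,l}\frac{\eta_{ij}u_{ij}}{u_{lj}}+\sum_{j\neq i,l}\frac{u_{jl}}{u_{lj}}\,\eta_{ji}u_{ij}.
\]
The first sum equals $\nu_i/u_{li}$, by the second identity of \eqref{eq:singular} evaluated at $q_l$. So this equation says that $w_l=(Bw)_l$. Thus $w=Bw$, and $w=0$ by Lemma \ref{lem:B}.

We have shown that $\eta_{ji}=0$ whenever $i\leqslant s$, and by definition $\eta_{ji}=0$ whenever $j>s$. Suppose that $j\leqslant s<i$. If $s=n-1$, then $\eta_{ji}=0$ because $\sum_l\eta_{jl}=0$. If $s\leqslant n-2$, choose $l>s$ different from $i$; then \eqref{eq:star} reads $\eta_{ji}u_{jl}=0$. So all the $\eta_{ji}$ vanish, and by \eqref{eq:star} all the $f_i$ vanish. Hence $\mu_Z$ is injective.

\subsection{Details of the proof of Theorem \ref{thm:split}}\label{app:split}

We must find a triple in $\mathcal T$ for which \eqref{eq:sys1}--\eqref{eq:sys3} has only the zero solution. We use the following fact twice. If a homogeneous linear system depends on a parameter and, after rescaling equations and unknowns, has a limit with only the zero solution, then it has only the zero solution for small nonzero values of the parameter.

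\begin{lemma}\label{lem:graph}
For $k\geqslant6$ there are a simple graph $\Gamma$ on $\{1,\dots,k\}$ and a spanning tree $\Gamma_0\subset\Gamma$ with the following properties.
\begin{enumerate}
\item In the graph formed by the edges of $\Gamma$ outside $\Gamma_0$, the vertices can be deleted one at a time so that each has at most two remaining edges when it is deleted.
\item For each $0\leqslant e\leqslant4$ one can choose a set $E_i$ of $e$ edges of $\Gamma$ at every vertex $i$, so that at most $k+e$ edges are chosen at both endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Name the vertices $\alpha,\beta,v_1,\dots,v_m$, where $m=k-2\geqslant4$. Let $\Gamma$ consist of the cycle $v_1v_2\cdots v_mv_1$, the edges $\alpha v_i$ and $\beta v_i$ for all $i$, and the two edges $\alpha\beta$ and $v_1v_3$. It has $3k-4$ edges. Let $\Gamma_0$ consist of the path $v_1v_2\cdots v_m$ and the edges $\alpha v_3$ and $\alpha\beta$.

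For (1), first delete the $v_i$ with $i\neq1,3,m$, and then $v_3,\alpha,\beta,v_1,v_m$ in this order.

For (2) with $e=4$, choose at each $v_i$ the two edges of the cycle and the edges to $\alpha$ and $\beta$, except that at $v_1$ we take $v_1v_3$ in place of $\alpha v_1$. At each of $\alpha$ and $\beta$ choose $\alpha\beta$ and the edges to $v_1,v_2,v_3$. Every edge is chosen, so exactly $4k-(3k-4)=k+4$ edges are chosen twice. To pass from $e$ to $e-1$, remove one edge from each $E_i$, making one of the removals at an edge chosen twice if there is any.
\end{proof}

Put $e=\max(a-1-k,0)\leqslant4$, and fix sets $E_i$ as in the lemma. We say that $i$ \emph{owns} the pair $\{i,j\}$ if it belongs to $E_i$. To each pair of vertices lying in no $E_i$ we assign one of its two elements as owner. Let $\mathcal N$ be the set of pairs with two owners. It is empty when $e=0$, so in all cases
\begin{equation}\label{eq:N}
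|\mathcal N|\leqslant a-1 .
\end{equation}

\subsubsection*{Step 1: points on $k$ lines}
Take general lines $\Lambda_i=\{\ell_i=0\}\subset\A^2$, for $1\leqslant i\leqslant k$. Let $D$ consist of the nodes $p_{ij}=\Lambda_i\cap\Lambda_j$ and two further points $p_i',p_i''$ on each line. Then $|D|=\binom k2+2k=r_k-1$, and each line contains $k+1$ points of $D$. So the only elements of $P_k$ vanishing on $D$ are the multiples of $g=\ell_1\cdots\ell_k$, and $D$ satisfies the conditions defining $\mathcal T$. Set
\[
t_{p_i'}=1,\qquad t_{p_i''}=0,\qquad t_{ij}:=t_{p_{ij}}=\begin{cases}1&\text{if }\{i,j\}\in\Gamma_0,\\0&\text{otherwise.}\end{cases}
\]

Let $\zeta$ be an affine coordinate on $\Lambda_i$. We take for $c^i$ the vector supported on $D\cap\Lambda_i$ with the nonzero entries
\[
c^i_p=\prod_{q\in D\cap\Lambda_i,\ q\neq p}\big(\zeta(p)-\zeta(q)\big)^{-1}.
\]
It is a divided difference of order $k$, so it annihilates $P_{k-1}$. The $c^i$ are independent, as one sees at the points $p_i'$. We abbreviate $c^i_{p_{ij}}$ to $c^i_{ij}$.

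For $p\in D\cap\Lambda_i$, let $\partial^i_ph$ be the value of the covector $\partial_ph$ on the tangent vector $\partial/\partial\zeta$ to $\Lambda_i$. It is the derivative at $p$ of the polynomial $(t_ph-\widehat h)|_{\Lambda_i}$. This polynomial has degree at most $k$ and takes the value $(t_p-t_q)h(q)$ at each $q\in D\cap\Lambda_i$. Lagrange's formula gives
\begin{equation}\label{eq:lagrange}
c^i_p\,\partial^i_ph=\sum_{q\in D\cap\Lambda_i,\ q\neq p}c^i_q\,h(q)\,\frac{t_p-t_q}{\zeta(p)-\zeta(q)} .
\end{equation}
In particular $\partial^i_ph$ depends only on $h|_{\Lambda_i}$.

\subsubsection*{Step 2: moving the nodes}
Replace each $p_{ij}$ by $p_{ij}+\epsilon v_{ij}$, keeping $t$ and the other points fixed. The values of $g$ on the new set are $O(\epsilon^2)$, so the new curve has an equation $g_\epsilon=g+O(\epsilon^2)$. Its differential at the moved node is $\epsilon\theta_{ij}+O(\epsilon^2)$, where $\theta_{ij}$ is the image of $v_{ij}$ under the Hessian of $g$ at $p_{ij}$. This Hessian is nondegenerate, so we can arrange that
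\[
\theta_{ij}=0\ \text{ if }\{i,j\}\in\mathcal N,\qquad \theta_{ij}=\dd\ell_j\ \text{ if $i$ is the only owner of }\{i,j\}.
\]
Write the entry of $c$ at the moved node as $b_{ij}/\epsilon$, multiply \eqref{eq:sys3} by $\epsilon$, and let $\epsilon\to0$. The system becomes
\begin{align}
h_i(p)&=0,\qquad c^i_p\,\partial_ph_i=c_p\,\dd_pg &&(p=p_i',\,p_i''),\label{eq:lim1}\\
(c^i_{ij}h_i+c^j_{ij}h_j)(p_{ij})&=0 &&(i<j),\label{eq:lim2}\\
\partial_{p_{ij}}(c^i_{ij}h_i+c^j_{ij}h_j)&=b_{ij}\theta_{ij} &&(i<j),\label{eq:lim3}\\
\sum_{i<j}b_{ij}\,h(p_{ij})&=0 &&(h\in W_0).\label{eq:lim4}
\end{align}
It suffices to show that this system has only the zero solution for general $W_0$.

Evaluating the covectors in \eqref{eq:lim1} and \eqref{eq:lim3} along the lines, we get
\begin{align}
h_i(p)=\partial^i_ph_i&=0 &&(p=p_i',\,p_i''),\label{eq:red1}\\
\partial^j_{p_{ij}}(c^i_{ij}h_i+c^j_{ij}h_j)&=0 &&(i\text{ owns }\{i,j\}).\label{eq:red2}
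\end{align}
We claim that, for general $W_0$, equations \eqref{eq:lim2}, \eqref{eq:red1} and \eqref{eq:red2} force $h_1=\dots=h_k=0$.

The claim finishes the proof. Indeed, \eqref{eq:lim1} then gives $c_p=0$ at the points $p_i',p_i''$, and \eqref{eq:lim3} gives $b_{ij}=0$ outside $\mathcal N$. The nodes impose independent conditions on $P_{k-1}$, as the products $g/(\ell_i\ell_j)$ show. By \eqref{eq:N}, those in $\mathcal N$ impose independent conditions on a general $W_0$. So \eqref{eq:lim4} forces the remaining $b_{ij}$ to vanish.

The property in the claim is open in $W_0$ and passes to subspaces. Since $a-1\leqslant k+e$, it is enough to find one space of dimension $k+e$ with this property.

\subsubsection*{Step 3: the space $W_0$}
For each pair $\{i,j\}\in\bigcup_lE_l$ choose a general linear form $\varphi_{ij}$ on $\C^e$, and put $\varphi_{ij}=0$ for the other pairs. Since the nodes impose independent conditions, there are a linear map $\Phi\colon\C^e\to P_{k-1}$ and polynomials $\chi_1,\dots,\chi_k\in P_{k-1}$ with
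\[
\Phi(u)(p_{ij})=\varphi_{ij}(u),\qquad \chi_l(p_{ij})=\begin{cases}1&\text{if $l$ is the only owner of }\{i,j\},\\0&\text{otherwise.}\end{cases}
\]
Let $\rho_l=g/\ell_l$. It vanishes at every node and on every line other than $\Lambda_l$, but not at $p_l'$ or $p_l''$. For $\delta\neq0$ consider the span of the image of $\Phi$ and the $k$ polynomials $\rho_l+\delta\chi_l$. We write elements $h_1,\dots,h_k$ of this span as
\[
h_i=\Phi(u_i)+\xi_{ii}(\rho_i+\delta\chi_i)+\sum_{l\neq i}\xi_{il}(\delta^{-1}\rho_l+\chi_l),\qquad u_i\in\C^e,\quad \xi_{il}\in\C .
\]
We will show that, for small $\delta$, equations \eqref{eq:lim2}, \eqref{eq:red1} and \eqref{eq:red2} force all $u_i$ and $\xi_{il}$ to vanish. This also shows that the span has dimension $k+e$.

As $\delta\to0$, the restriction $h_i|_{\Lambda_i}$ tends to the restriction of
\[
\overline h_i=\Phi(u_i)+\xi_{ii}\rho_i+\sum_{l\neq i}\xi_{il}\chi_l .
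\]
Equations \eqref{eq:lim2} and \eqref{eq:red1} involve only these restrictions, so their limits are the same equations for the $\overline h_i$. Equation \eqref{eq:red2}, multiplied by $\delta$, tends to
\[
c^i_{ij}\,\xi_{ij}\,\partial^j_{p_{ij}}\rho_j=0 .
\]
In formula \eqref{eq:lagrange} for $\partial^j_{p_{ij}}\rho_j$, only $q=p_j'$ and $q=p_j''$ can contribute. Their terms carry the factors $t_{ij}-1$ and $t_{ij}$, so exactly one of them is nonzero. The limit of \eqref{eq:red2} is therefore
\begin{equation}\label{eq:owner}
\xi_{ij}=0\qquad(i\text{ owns }\{i,j\}).
\end{equation}

\subsubsection*{Step 4: solving the limit system}
By construction,
\begin{equation}\label{eq:values}
\overline h_i(p_{ij})=\begin{cases}\varphi_{ij}(u_i)&\text{if $i$ owns }\{i,j\},\\ \varphi_{ij}(u_i)+\xi_{ij}&\text{otherwise.}\end{cases}
\end{equation}
Put $\sigma_{ij}=c^i_{ij}\overline h_i(p_{ij})$. By \eqref{eq:lim2} we have $\sigma_{ij}=-\sigma_{ji}$. Every pair has an owner, so \eqref{eq:values} shows that $\sigma$ is supported on the edges of $\Gamma$.

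Fix a vertex $i$, and let $\zeta$ be the coordinate on $\Lambda_i$. The vector $c^i$ annihilates $\overline h_i$, which vanishes at $p_i'$ and $p_i''$. This gives the first equation below. The other two are \eqref{eq:red1}, written out using \eqref{eq:lagrange}:
\[
\sum_{j\neq i}\sigma_{ij}=0,\qquad
\sum_{j:\,\{i,j\}\in\Gamma_0}\frac{\sigma_{ij}}{\zeta(p_i'')-\zeta(p_{ij})}=0,\qquad
\sum_{j:\,\{i,j\}\in\Gamma\smallsetminus\Gamma_0}\frac{\sigma_{ij}}{\zeta(p_i')-\zeta(p_{ij})}=0 .
\]
Removing the leaves of $\Gamma_0$ one at a time, we see from the second equation that $\sigma$ vanishes on $\Gamma_0$. At a vertex with at most two remaining edges, the first and third equations force $\sigma$ to vanish on those edges, because the nodes on $\Lambda_i$ are distinct. By Lemma \ref{lem:graph}(1), we conclude that $\sigma=0$.

Now \eqref{eq:values} shows that $u_i\in\C^e$ is annihilated by the $e$ general linear forms indexed by $E_i$, so $u_i=0$. Equations \eqref{eq:owner} and \eqref{eq:values} then give $\xi_{ij}=0$ for all $i\neq j$. Finally, $\overline h_i=\xi_{ii}\rho_i$ vanishes at $p_i'$, so $\xi_{ii}=0$. This proves the claim of Step 2 and completes the proof of Theorem \ref{thm:split}.

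\end{document}
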